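\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\lorth}{{}^\perp}
\newcommand{\blank}{\:\cdot\:}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Spherical subcategories via composition]{Spherical subcategories\\via composition of morphisms}
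\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochenegger, Kalck and Ploog showed that a spherelike object with a Serre dual is spherical in a unique maximal triangulated subcategory. We identify this subcategory as the locus where composition of morphisms is non-degenerate. This gives a short proof of their theorem which needs no Serre dual, treats all degrees at once and works over any field.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\noindent
The spherical objects of Seidel and Thomas \cite{ST} are defined by two conditions. The first is intrinsic: the graded endomorphism algebra has dimension two. The second, the Calabi-Yau property, involves every object of the ambient category. Hochenegger, Kalck and Ploog \cite{HKP} call an object \emph{spherelike} if it satisfies the first condition. They prove that, if it has a Serre dual, there is a largest triangulated subcategory in which it also satisfies the second.

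This note gives a simpler proof of their result, in the following stronger form.

\begin{theorem*}[Theorems~\ref{thm:CY} \& \ref{thm:maximality}]
Let $F$ be a $d$-spherelike object of a Hom-finite triangulated category $\DD$, linear over a field $\kk$. Let $\DD_F$ consist of the objects $A$ for which composition
\[ \Hom^\bullet(A,F)\times\Hom^\bullet(F,A)\to\Hom^\bullet(F,F) \]
is non-degenerate. Then $\DD_F$ is a triangulated subcategory containing $F$ as a $d$-spherical object, and it contains every other such subcategory.
\end{theorem*}

The proof in \cite{HKP} starts from a morphism $w\colon F\to\SSS F[-d]$ to the shifted Serre dual and takes the left orthogonal of its cone. Three cases have to be distinguished, two of them for $d=0$, both to construct $w$ and to show that $F$ lies in this orthogonal. Maximality is then obtained by comparing $w$ with the Serre duality of a given subcategory, through the Yoneda lemma.

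None of these steps is needed here, because the pairing in the theorem takes values in the whole endomorphism algebra and so involves no choice. The object $F$ lies in $\DD_F$ since we can compose with the identity. Maximality holds since any Serre pairing factors through composition. What remains follows from the five lemma and one observation: a non-zero endomorphism of $F$ is either non-scalar, or becomes so when multiplied by the second basis vector. The complete argument is Subsection~\ref{sub:main}.

The tools are standard. Seidel and Thomas \cite[\S2]{ST} already express the Calabi-Yau condition as non-degeneracy of composition into $\Hom^d(F,F)$. For the factorisation of Serre pairings through composition, see \cite[\S I.1]{RVdB} or \cite[\S2]{HKP}. Our use of the five lemma is the usual d\'evissage, cf.\ \cite[\S2.2]{Bonfert}. What we add is the description of $\DD_F$ above and the proof built on it.

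Apart from \cite{HKP}, the closest work is that of Hochenegger and Meachan \cite{HM}. They extend the theory to functors, working with enhancements and with the cone of a comparison map between two adjoints. In particular, they find a maximal Calabi-Yau neighbourhood for an object which is Calabi-Yau in an admissible subcategory, assuming Serre functors. At the other extreme, the category generated by $F$ is studied in \cite{KYZ} and \cite{HJY}.

After the proof, we note that it applies whenever $\Hom^\bullet(F,F)$ is a graded Frobenius algebra (Proposition~\ref{prop:frobenius}). We also check directly that $\DD_F$ is the orthogonal used in \cite{HKP} (Proposition~\ref{prop:asphericity}).

\begin{convention}
Throughout, $\kk$ is an arbitrary field and $(\blank)^*$ is the $\kk$-dual. We fix a $\kk$-linear triangulated category $\DD$ with finite-dimensional Hom spaces, and an integer $d$ which may be zero or negative. By a subcategory we mean a full one.
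\end{convention}

\section{Preliminaries}

\subsubsection*{Graded morphisms}
Put $\Hom^i(A,B)=\Hom(A,B[i])$ and $\Hom^\bullet(A,B)=\bigoplus_i\Hom^i(A,B)$. The composite of $f\in\Hom^i(A,B)$ and $g\in\Hom^j(B,C)$ is $gf=g[i]\circ f\in\Hom^{i+j}(A,C)$. This operation is associative. Shifting identifies
\begin{equation} \label{eq:shift}
 \Hom^{d-i}(A,F)\times\Hom^i(F,A) = \Hom(A[i],F[d])\times\Hom(F,A[i]) ,
\end{equation}
and turns graded composition on the left into ordinary composition on the right.

A bilinear map is \emph{non-degenerate} if every non-zero element of either factor has non-zero product with some element of the other factor. For graded bilinear maps it suffices to test homogeneous elements.

\subsubsection*{Serre duality}
Let $\UU\subset\DD$ be a triangulated subcategory and $F\in\UU$. A \emph{Serre dual} of $F$ in $\UU$ is an object $\SSS F\in\UU$ with isomorphisms
\[ \sigma_A\colon\Hom(A,\SSS F)\isom\Hom(F,A)^* \]
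natural in $A\in\UU$. Written out, naturality says that
\begin{equation} \label{eq:natural}
 \sigma_A(hg)(f)=\sigma_B(h)(gf) \qquad\text{for all}\quad F\xrightarrow{f}A\xrightarrow{g}B\xrightarrow{h}\SSS F \quad\text{in } \UU .
\end{equation}

\subsubsection*{Spherelike and spherical objects}
Following \cite{HKP}, we say that $F$ is
\begin{itemize}
\item \emph{$d$-spherelike} if $\Hom^\bullet(F,F)$ has a basis $\id,\varepsilon$ with $\varepsilon$ of degree $d$;
\item \emph{$d$-Calabi-Yau} in $\UU$ if $F[d]$ is a Serre dual of $F$ in $\UU$;
\item \emph{$d$-spherical} in $\UU$ if both conditions hold.
\end{itemize}
No assumption is made on $\varepsilon^2$.

\section{Spherical subcategories}

\subsection{The subcategory $\boldsymbol{\DD_F}$} \label{sub:main}

\begin{definition}
For any $F\in\DD$, let $\DD_F$ be the subcategory of objects $A$ such that
\[ \Hom^\bullet(A,F)\times\Hom^\bullet(F,A)\to\Hom^\bullet(F,F), \qquad (g,f)\mapsto gf \]
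is non-degenerate.
\end{definition}

Composing with the identity shows that $F\in\DD_F$. If $F$ is $d$-spherelike, define a linear form on $\Hom^\bullet(F,F)$ by $t(a\id+b\varepsilon)=b$. It vanishes outside degree $d$.

\begin{lemma} \label{lem:scalar}
Let $F$ be $d$-spherelike. Then $A\in\DD_F$ if and only if the pairing $(g,f)\mapsto t(gf)$ on $\Hom^\bullet(A,F)\times\Hom^\bullet(F,A)$ is non-degenerate.
\end{lemma}

\begin{proof}
Clearly $t(gf)\neq0$ implies $gf\neq0$. If $gf\neq0$ but $t(gf)=0$, then $gf=a\id$ with $a\neq0$, and so $t((\varepsilon g)f)=t(g(f\varepsilon))=a\neq0$. Hence the two pairings have the same kernel on each side.
\end{proof}

\begin{theorem} \label{thm:CY}
Let $F$ be $d$-spherelike. Then $\DD_F$ is a triangulated subcategory of $\DD$, and $F$ is $d$-spherical in $\DD_F$.
\end{theorem}

\begin{proof}
The maps
\[ \theta_A\colon\Hom(A,F[d])\to\Hom(F,A)^*, \qquad \theta_A(g)(f)=t(gf) \]
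form a natural transformation between cohomological functors of $A\in\DD$. As $t$ vanishes outside degree $d$, the pairing of Lemma~\ref{lem:scalar} is the direct sum of its restrictions to the finite-dimensional spaces \eqref{eq:shift}. Therefore
\begin{equation} \label{eq:theta}
 \DD_F=\{A\in\DD \mid \theta_{A[i]} \text{ is bijective for all } i\in\IZ\} .
\end{equation}
This class is closed under shifts and, by the five lemma, under cones. It contains $F$, and $\theta$ exhibits $F[d]$ as a Serre dual of $F$ in it.
\end{proof}

\begin{theorem} \label{thm:maximality}
If an object $F$ is $d$-Calabi-Yau in a triangulated subcategory $\UU\subset\DD$, then $\UU\subset\DD_F$.
\end{theorem}

\begin{proof}
Let $\sigma$ exhibit $F[d]$ as a Serre dual of $F$ in $\UU$, and put $s=\sigma_{F[d]}(\id)$. For $A\in\UU$, formula \eqref{eq:natural} gives
\[ \sigma_A(g)(f)=s(gf) \qquad\text{for all}\quad F\xrightarrow{f}A\xrightarrow{g}F[d] . \]
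Since $\sigma_A$ is bijective, the pairing $s(gf)$ is non-degenerate, and hence so is $gf$. Applying this to all $A[i]$ and using \eqref{eq:shift}, we get $A\in\DD_F$.
\end{proof}

The theorem of the introduction is now proved. The rest of the note contains complements.

\subsection{Frobenius endomorphism algebras}

Let $F\in\DD$ be arbitrary. A \emph{Frobenius form of degree $d$} is a linear form $s$ on $\Hom^\bullet(F,F)$ which vanishes outside degree $d$ and for which $(a,b)\mapsto s(ab)$ is non-degenerate. For spherelike $F$, the form $t$ is an example, by Lemma~\ref{lem:scalar} with $A=F$.

\begin{proposition} \label{prop:frobenius}
An object $F$ is $d$-Calabi-Yau in some triangulated subcategory of $\DD$ if and only if $\Hom^\bullet(F,F)$ has a Frobenius form $s$ of degree $d$. In this case $\DD_F$ is the largest such subcategory, and \eqref{eq:theta} holds with $\theta_A(g)(f)=s(gf)$ for every choice of $s$.
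\end{proposition}

\begin{proof}
If $F$ is $d$-Calabi-Yau in $\UU$, then the form $s$ in the proof of Theorem~\ref{thm:maximality}, extended by zero, is a Frobenius form: take $A=F[i]$ for all $i$.

Conversely, let $s$ be a Frobenius form. If $gf\neq0$, there are $a,b\in\Hom^\bullet(F,F)$ with $s((ag)f)\neq0$ and $s(g(fb))\neq0$. So the conclusion of Lemma~\ref{lem:scalar} holds with $s$ in place of $t$. The proof of Theorem~\ref{thm:CY} then gives \eqref{eq:theta} and shows that $F$ is $d$-Calabi-Yau in the triangulated subcategory $\DD_F$. Maximality is Theorem~\ref{thm:maximality}.
\end{proof}

For instance, the proposition applies if $\Hom^\bullet(F,F)\cong\kk[x]/x^{n+1}$ with $x$ homogeneous, as for the $\IP^n$-objects of \cite{HT}. Here $s$ is the coefficient of $x^n$.

\subsection{Comparison with the asphericity}

Suppose that $F$ has a Serre dual $(\SSS F,\sigma)$ in $\DD$. A morphism $w\colon F\to\SSS F[-d]$ corresponds to the linear form $s_w=\sigma_{F[d]}(w[d])$ on $\Hom^d(F,F)$, which we extend by zero. Let $Q$ be a cone of $w$, and let $\lorth Q$ be the subcategory of objects $A$ with $\Hom^\bullet(A,Q)=0$.

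\begin{proposition} \label{prop:asphericity}
If $s_w$ is a Frobenius form, then $\DD_F=\lorth Q$.
\end{proposition}

\begin{proof}
Define $\theta$ using $s_w$. By \eqref{eq:natural}, we have $\theta_A(g)=\sigma_A(w[d]\circ g)$ for all $g\colon A\to F[d]$. By Proposition~\ref{prop:frobenius}, an object $A$ therefore lies in $\DD_F$ if and only if $w$ induces a bijection $\Hom^\bullet(A,F)\to\Hom^\bullet(A,\SSS F[-d])$. By the long exact sequence, this means $\Hom^\bullet(A,Q)=0$.
\end{proof}

In \cite[\S4.1 and Appendix]{HKP}, the field is algebraically closed, $F$ is $d$-spherelike and $Q$ is called the \emph{asphericity} of $F$. The morphisms $w$ allowed there satisfy, respectively,
\begin{itemize}
\item $s_w\neq0$, if $d\neq0$;
\item $s_w(\varepsilon)\neq0$, if $d=0$ and $\End(F)=\kk[\varepsilon]/\varepsilon^2$;
\item $s_w(p_1)\neq0\neq s_w(p_2)$, if $d=0$ and $\End(F)=\kk p_1\times\kk p_2$ for orthogonal idempotents $p_1,p_2$.
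\end{itemize}
In the first case $s_w$ is a non-zero multiple of $t$. In the other two, the Gram matrix of $(a,b)\mapsto s_w(ab)$ has determinant $-s_w(\varepsilon)^2$ or $s_w(p_1)s_w(p_2)$. So $s_w$ is a Frobenius form in each case, and we recover \cite[Thms.~4.4 \& 4.6]{HKP} as stated there, for the subcategory $\lorth Q$.

\section{An example from algebraic geometry}

\noindent
The definition of $\DD_F$ can be tested on a given object without computing a cone.

\begin{example}
Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field $\kk$, such that $\OO_X\in\Db(X)$ is $d$-spherelike. Then $H^0(\omega_X)\cong H^d(\OO_X)^*$ is spanned by a single form $\eta$. We claim that, for a closed point $p\in X$,
\[ \kk(p)\in\Db(X)_{\OO_X} \iff \eta(p)\neq0 . \]
Indeed, $\Hom^\bullet(\OO_X,\kk(p))$ is spanned by the evaluation map $f$, and by Serre duality $\Hom^\bullet(\kk(p),\OO_X)$ is spanned by one element $g$ of degree $d$. Thus $\kk(p)\in\Db(X)_{\OO_X}$ if and only if $gf\neq0$. The map $\Hom^d(\kk(p),\OO_X)\to\Hom^d(\OO_X,\OO_X)$ induced by $f$ is Serre dual to the evaluation $H^0(\omega_X)\to\omega_X\otimes\kk(p)$, which proves the claim.

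If $X$ is the blow-up of a K3 surface in a point, then the spherical subcategory of $\OO_X$ contains exactly those skyscraper sheaves $\kk(p)$ with $p$ off the exceptional curve. This agrees with the description in \cite[\S5.2]{HKP}.
\end{example}

\end{document}
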